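\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Ca}{C_\alpha(\ell,m)}

\begin{document}

\title[Low Weight Codewords of Grassmann and Schubert Codes]{Low Weight Codewords and the Weight Distribution of Grassmann and Schubert Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For general $\ell$ and $m$, only the two smallest weights of the Grassmann code $C(\ell,m)$ over $\Fq$ have been known. Let $\delta=\ell(m-\ell)$. We prove that every nonzero codeword of weight less than $q^\delta+q^{\delta-2}+q^{\delta-3}-q^{\delta-5}$ comes from a Pfaffian form, that is, a product of linear forms with a divided power of a $2$-form. The bound is sharp. The weights of Pfaffian forms are $q^\delta$ times Gaussian binomial coefficients in $q^{-2}$, and we count the codewords of each such weight. We then show that the low weight codewords of a Schubert code are products of Grassmann codewords. This gives the second minimum weight of every Schubert code and, for $q\ge3$, its weight distribution in the corresponding range. For the rest of the spectrum of $C(\ell,m)$, we show that the number of codewords whose weight falls short of the universal upper bound by a proportion at least $q^{-r}$ has logarithm $m^{r+O(1)}$, uniformly in $\ell\ge r-1$ with $\ell\le m/2$.
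\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a prime power, let $1\le\ell<m$, and let $V$ be an $m$-dimensional vector space over $\Fq$. Put $\ell':=m-\ell$ and $\delta:=\ell\ell'$. Evaluating the alternating $\ell$-forms on $V$ at the $\ell$-dimensional subspaces of $V$ gives the \emph{Grassmann code} $C(\ell,m)$, of length $\gb{m}{\ell}_q$ and dimension $\binom m\ell$. Ryan and Ryan \cite{RR} for $q=2$, and Nogin \cite{N} in general, showed that its minimum distance is $q^\delta$. The minimum is attained precisely by the decomposable forms. The other weights have been much harder to reach. The weight distribution was found for $C(2,m)$ and $C(3,6)$ by Nogin \cite{N,N2} and for $C(3,7)$ by Kaipa and Pillai \cite{KP}. These results use a classification of forms up to equivalence, which is not available in general. For arbitrary $\ell,\ell'\ge2$, Datta and Dutta \cite{DD} recently proved that the second minimum weight is $q^\delta+q^{\delta-2}$, and Khaneja and Singh \cite{KS} described the codewords of that weight. As far as we know, the third minimum weight has remained open.

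Restricting the codewords to a Schubert variety $\Omega_\alpha$ gives the \emph{Schubert code} $\Ca$ of Ghorpade and Lachaud \cite{GL}. Its minimum distance is $q^{\delta(\alpha)}$, where $\delta(\alpha)=\dim\Omega_\alpha$. This was conjectured in \cite{GL} and proved by Xiang \cite{X}. Ghorpade and Singh \cite{GS} gave another proof and conjectured a description of the minimum weight codewords. Their conjecture was proved for large $q$ by Datta, Dutta and Johnsen \cite{DDJ}, and for all $q$ in \cite{KS}. The weight spectrum is known when $\ell=2$ \cite{PS}, but we know of no determination of the second minimum weight in general.

In this paper we determine an initial segment of the weight distribution of all these codes, and the number of weights in this segment grows with the parameters. Set
\begin{equation}\label{eq:theta}
\theta:=1+q^{-2}+q^{-3}-q^{-5},\qquad
\gamma:=\prod_{i\ge2}\frac1{1-q^{-i}}=1+q^{-2}+q^{-3}+2q^{-4}+\cdots .
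\end{equation}
All nonzero weights of $C(\ell,m)$ lie between $q^\delta$ and $\gamma q^\delta$. Our main result (Theorem~\ref{thm:main}) says that a nonzero codeword of weight less than $\theta q^\delta$ is given by a form
\[
\kappa\,\lambda_1\wedge\dots\wedge\lambda_{\ell-2a}\wedge\omega^{[a]},
\]
where $\kappa$ is a scalar, the $\lambda_i$ are linear forms, and $\omega^{[a]}$ is a divided power of a $2$-form. We call such forms \emph{Pfaffian}. Their weights are the numbers
\[
q^\delta\gb{a+b}{a}_{q^{-2}}\qquad(0\le 2a\le\ell,\quad 0\le 2b\le\ell').
\]
For $q\ge3$ these are exactly the nonzero weights less than $\theta q^\delta$, and for $q=2$ one keeps those with $\min\{a,b\}\le1$. If $\ell,\ell'\ge3$, the next weight is $\theta q^\delta$. For example, for $q\ge3$ we obtain the $\binom{t+1}{2}+2$ smallest weights of $C(2t,4t)$, for every $t\ge2$. The codewords of each weight below $\theta q^\delta$ are counted in Theorem~\ref{thm:count}. The result may be viewed as an analogue of the theorem of Kasami and Tokura \cite{KT} on Reed--Muller codewords of weight less than twice the minimum distance.

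A Schubert variety determines a sequence of smaller Grassmannians, one for each block of consecutive entries of $\alpha$. We show that, below an explicit sharp threshold, every codeword of $\Ca$ is a product of codewords of the corresponding Grassmann codes (Theorem~\ref{thm:schubert}). This gives the second minimum weight of every Schubert code and, for $q\ge3$, all codewords of weight less than $\theta q^{\delta(\alpha)}$. The theorems on minimum weight quoted above are special cases.

We do not determine the individual weights of $C(\ell,m)$ between $\theta q^\delta$ and $\gamma q^\delta$, where most codewords lie. We do estimate the distribution there. If $N_r$ is the number of codewords of weight at most $(1-q^{-r})\gamma q^\delta$, where $r\ge2$ and $r-1\le\ell\le\ell'$, then Theorem~\ref{thm:global} gives
\[
\frac{(m/2)^{r-1}}{(r-1)!}\le\log_qN_r\le C_r\,m^{r+7},
\]
with $C_r$ depending only on $r$. By comparison, the dimension of the code can be exponential in $m$. Estimates in the same spirit for Reed--Muller codes are due to Kaufman, Lovett and Porat \cite{KLP}. For fixed $\ell$, the recent theorem of Chen and Ye \cite{CY} implies that low weight forms have small partition rank. Its constants depend on $\ell$, and we do not use it.

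The proofs rest on two facts. First, the weight divided by $q^\delta$ cannot increase when a form is restricted or contracted. Second, a form is Pfaffian as soon as all the $3$-forms in six variables obtained by these operations are Pfaffian or zero. Decompositions of the Grassmannian relative to a hyperplane, which give the first fact, also underlie \cite{DD,DDJ}. The idea of testing a property of forms on small restrictions and contractions appears in \cite{KPRS} for decomposability and in the theory of Pl\"ucker varieties \cite{DE}. In the last section we use the shifting operation of Erd\H{o}s, Ko and Rado \cite{EKR}. Degeneration of linear sections to unions of Schubert varieties was used in \cite{HJR} to bound their dimension.

In geometric terms, we classify the hyperplane sections of the Grassmannian having more than $\gb m\ell_q-\theta q^\delta$ rational points. Each of them is a symplectic degeneracy locus. There are a subspace $N$ of codimension $\ell-2a$ and a $2$-form $\omega$ on $N$ such that the section consists of those $L$ for which $L\cap N$ fails to be a nondegenerate subspace of dimension $2a$.

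\section{Preliminaries}

\subsection{Forms and Their Minors}
An \emph{$\ell$-form} on $V$ is an element $f$ of $\bigwedge^\ell V^*$. We say that $f$ has \emph{size} $\ell\times\ell'$, and we allow $\ell=0$ and $\ell=m$ here. (A volume form identifies $\bigwedge^\ell V^*$ with the space $\bigwedge^{m-\ell}V$ used in \cite{GS}.) A nonzero product of linear forms is called \emph{decomposable}. We write $\iota_v$ for contraction with $v$. Let $G_\ell(V)$ be the set of $\ell$-dimensional subspaces of $V$. For $L\in G_\ell(V)$, we write $f(L)$ for the value of $f$ on a chosen basis of $L$. Whether it vanishes does not depend on the choice.

Let $K\subseteq H$ be subspaces of $V$ with $k:=\dim K\le\ell\le\dim H$, and let $v_1,\dots,v_k$ be a basis of $K$. Then $f(v_1,\dots,v_k,\,\cdot\,,\dots,\,\cdot\,)$ induces an $(\ell-k)$-form on $H/K$, which we call the \emph{minor} of $f$ on $H/K$. It is well defined up to a nonzero scalar, and a minor of a minor is again a minor.

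\subsection{Grassmann and Schubert Varieties}
Fix a basis $e_1,\dots,e_m$ of $V$ with dual basis $x_1,\dots,x_m$. Order the tuples $\beta=(\beta_1<\dots<\beta_\ell)$ in $\{1,\dots,m\}$ componentwise, and put
\[
X_\beta:=x_{\beta_1}\wedge\dots\wedge x_{\beta_\ell},\qquad\delta(\beta):=\sum_i(\beta_i-i).
\]
The following facts are standard; see \cite{GL,GT}. The set $G_\ell(V)$ is a disjoint union of cells $C_\beta$ with $|C_\beta|=q^{\delta(\beta)}$, and $X_\beta$ has no zero on $C_\beta$. Given $\alpha$, let $A_i:=\langle e_1,\dots,e_{\alpha_i}\rangle$. The Schubert variety is
\[
\Omega_\alpha:=\{L\in G_\ell(V):\dim(L\cap A_i)\ge i\text{ for all }i\}=\bigcup_{\beta\le\alpha}C_\beta .
\]
A subspace lies in $\Omega_\alpha$ if and only if its Pl\"ucker vector lies in the span $S_\alpha$ of the vectors $e_{\beta_1}\wedge\dots\wedge e_{\beta_\ell}$ with $\beta\le\alpha$.

\subsection{Grassmann Codes and Schubert Codes}
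The code $\Ca$ consists of the words $(f(L))_{L\in\Omega_\alpha}$, where $f$ is an $\ell$-form. The $X_\beta$ with $\beta\le\alpha$ give a basis of it, and the other $X_\beta$ give zero. For the largest $\alpha$ we get $C(\ell,m)$. The map $L\mapsto L^\perp$ shows that $C(\ell,m)$ and $C(\ell',m)$ are equivalent. Let $\wt_\alpha(f)$ and $\wt(f)$ be the Hamming weights of $f$ in $\Ca$ and in $C(\ell,m)$. The \emph{normalized weights} of $f$ are
\[
w_\alpha(f):=q^{-\delta(\alpha)}\wt_\alpha(f)\quad\text{and}\quad w(f):=q^{-\delta}\wt(f).
\]
For a minor, the normalization is always the one belonging to its own size.

\subsection{Pfaffian Forms}
For a $2$-form $\omega$, the \emph{divided power} $\omega^{[a]}$ is the $2a$-form whose value at $(v_1,\dots,v_{2a})$ is the Pfaffian of the matrix $(\omega(v_i,v_j))$, and $\omega^{[0]}=1$. If $\omega=\sum_i x_{2i-1}\wedge x_{2i}$, then $\omega^{[a]}$ is the sum of all products of $a$ distinct summands. In every characteristic,
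\begin{equation}\label{eq:dp}
\iota_v\omega^{[a]}=\iota_v\omega\wedge\omega^{[a-1]},\qquad
(\omega+\eta)^{[a]}=\sum_{k=0}^a\omega^{[a-k]}\wedge\eta^{[k]} .
\end{equation}

\begin{definition}\label{def:pf}
A nonzero $\ell$-form $f$ is \emph{Pfaffian} if
\begin{equation}\label{eq:pf}
f=\kappa\,\lambda_1\wedge\dots\wedge\lambda_{\ell-2a}\wedge\omega^{[a]}
\end{equation}
for some $\kappa\in\Fq$, linear forms $\lambda_i$ and a $2$-form $\omega$. If $\omega$ has rank $2(a+b)$ on $N:=\bigcap_i\ker\lambda_i$, we say that $f$ has \emph{type} $(a,b)$.
\end{definition}

The form \eqref{eq:pf} depends on $\omega$ only through $\omega|_N$. The possible types are those with $0\le2a\le\ell$ and $0\le 2b\le\ell'$. If $ab=0$, then $f$ is decomposable. Otherwise the type is determined by $f$, as Lemma~\ref{lem:normal} will show.

\section{Weights of Minors}

For an $\ell$-form $h$ on a space $H$, let $Z(h)$ be the set of $M\in G_{\ell-1}(H)$ such that $h(v,M)=0$ for all $v\in H$.

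\begin{lemma}\label{lem:split}
Let $1\le\ell<m$, fix an index $j$, and put $H:=\ker x_j$. Write an $\ell$-form as $f=h+x_j\wedge g$, where $h$ and $g$ do not involve $x_j$. Then, for every $\alpha$,
\begin{equation}\label{eq:split}
\wt_\alpha(f)\ge\wt_\alpha(h)\quad\text{and}\quad\wt_\alpha(f)\ge\wt_\alpha(x_j\wedge g).
\end{equation}
Moreover, $w(h)=w(h|_H)$, $\,w(x_j\wedge g)=w(g|_H)$, and
\begin{equation}\label{eq:exact}
w(f)=w(h|_H)+q^{-(\ell-1)\ell'}\,\bigl|\{M\in Z(h|_H):g(M)\ne0\}\bigr| .
\end{equation}
\end{lemma}

\begin{proof}
An affine function on a finite vector space has at least as many nonzero values as its linear part. We apply this in two ways.

The forms $f$ and $h$ agree on subspaces of $H$. Any other $L$ is uniquely of the form $M+\langle e_j+v\rangle$ with $M\in G_{\ell-1}(H)$ and $v\in H/M$. If $P$ is a Pl\"ucker vector of $M$, then $L$ has Pl\"ucker vector $e_j\wedge P+v\wedge P$. This lies in $S_\alpha$ if and only if both summands do. So for fixed $M$, the set of $v$ with $L\in\Omega_\alpha$ is empty or a linear subspace. On it,
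\[
f(L)=g(M)+h(v,M)
\]
is an affine function of $v$ with linear part $h(L)$. This proves the first inequality. On the full Grassmannian, $v$ takes $q^{\ell'}$ values. The two functions then have equally many nonzero values unless $M\in Z(h|_H)$ and $g(M)\neq0$, in which case they have $q^{\ell'}$ and $0$. Hence
\[
\wt(f)=\wt(h)+q^{\ell'}|\{M\in Z(h|_H):g(M)\ne0\}| .
\]
The same description of $L$ gives $\wt(x_j\wedge g)=q^{\ell'}\wt(g|_H)$.

Next, $f$ and $x_j\wedge g$ agree on subspaces containing $e_j$. Any other $L$ is the graph $\{y+\varphi(y)e_j:y\in L_0\}$ for a unique $L_0\in G_\ell(H)$ and $\varphi\in L_0^*$. Its Pl\"ucker vector is $P+e_j\wedge\iota_\varphi P$, where $P$ is that of $L_0$. As before, for fixed $L_0$ the set of $\varphi$ with $L\in\Omega_\alpha$ is empty or a linear subspace. On it, $f(L)=h(L_0)+g(\iota_\varphi P)$ is affine in $\varphi$ with linear part $(x_j\wedge g)(L)$. This proves the second inequality. It also shows that $\wt(h)=q^\ell\wt(h|_H)$. The statements about $w$ follow on normalizing.
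\end{proof}

Thus $w$ is unchanged if we add a variable that does not occur in the form, or multiply the form by a new variable. Put $\gamma_\ell:=\prod_{i=2}^\ell(1-q^{-i})^{-1}$. Since $\sum_{i\ge2}q^{-i}\le1/2$, we have $\gamma_\ell<\gamma\le2$.

\begin{proposition}\label{prop:minor}
Let $f$ be an $\ell$-form on $V$.
\begin{enumerate}
\item[(i)] Every minor $f'$ of $f$ satisfies $w(f')\le w(f)$.
\item[(ii)] If $f\ne0$, then $1\le w(f)\le\gamma_\ell$.
\item[(iii)] If $f,f'$ are nonzero $\ell$-forms, then $f(L)f'(L)\neq0$ for some $L$.
\item[(iv)] If $\ell<m$, there is a hyperplane $H$ with $w(f|_H)\ge(1-q^{-\ell'})w(f)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Everything is clear if $\ell\ell'=0$, so assume otherwise. In Lemma~\ref{lem:split}, $h|_H$ and $g|_H$ are the minors of $f$ on $H$ and on $V/\langle e_j\rangle$. Since the basis is arbitrary, (i) follows by iteration. If $f(L)\ne0$, the minor on $L/L$ has normalized weight $1$, so $w(f)\ge1$. As $f$ is linear in its last argument, it is nonzero on at most $(1-q^{-1})q^{\ell m}$ ordered $\ell$-tuples. Dividing by $|\mathrm{GL}_\ell(\Fq)|=q^{\ell^2}(1-q^{-1})/\gamma_\ell$ completes (ii). If (iii) failed, we would have $w(f+f')=w(f)+w(f')\ge2$, contrary to (ii). Finally, each $L$ lies in a proportion $(q^{\ell'}-1)/(q^m-1)$ of all hyperplanes. So the average of $w(f|_H)$ is $w(f)(q^m-q^\ell)/(q^m-1)$, which gives (iv).
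\end{proof}

\section{A Characterization of Pfaffian Forms}

\begin{lemma}\label{lem:closed}
Every nonzero minor of a Pfaffian form is Pfaffian.
\end{lemma}

\begin{proof}
Restriction preserves the shape \eqref{eq:pf}. The minor on $V/\langle v\rangle$ is the restriction of $\iota_vf$ to any complement of $\langle v\rangle$. If all $\lambda_i(v)$ vanish, then $\iota_vf$ has the shape \eqref{eq:pf} by \eqref{eq:dp}. Otherwise we may assume that $\lambda_1(v)=1$. Then the restriction of $\iota_vf$ to $\ker\lambda_1$ is that of $\kappa\,\lambda_2\wedge\dots\wedge\lambda_{\ell-2a}\wedge\omega^{[a]}$.
\end{proof}

Let $V=U\oplus W$ with $\dim U=\ell$. Every $\ell$-form is uniquely a sum of \emph{components}
\[
f=f_0+f_1+f_2+\cdots,\qquad f_k\in{\textstyle\bigwedge^{\ell-k}}U^*\otimes{\textstyle\bigwedge^k}W^* .
\]
Suppose $f(U)\ne0$. Then there is exactly one complement $W$ for which $f_1=0$, namely
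\[
W(f,U):=\{v\in V:f(u_1,\dots,u_{\ell-1},v)=0\text{ for all }u_1,\dots,u_{\ell-1}\in U\}.
\]
Indeed, this is the kernel of a linear map $V\to\bigwedge^{\ell-1}U^*$ whose restriction to $U$ is bijective. By the \emph{components of $f$ at $U$} we mean those for this complement. Contraction with $f_0$ identifies $\bigwedge^2U$ with $\bigwedge^{\ell-2}U^*$, so we may regard $f_2$ as an element of $\bigwedge^2U\otimes\bigwedge^2W^*$.

\begin{lemma}\label{lem:normal}
\begin{enumerate}
\item[(i)] Let $f$ be Pfaffian of type $(a,b)$, and let $f(U)\ne0$. Then its components at $U$ satisfy $f_3=0$ and $f_2=\xi\otimes\eta$, where $\xi$ and $\eta$ have ranks $2a$ and $2b$.
\item[(ii)] Given $V=U\oplus W$, a nonzero $f_0\in\bigwedge^\ell U^*$, and any $\xi\in\bigwedge^2U$ and $\eta\in\bigwedge^2W^*$, there is a Pfaffian form whose first three components are $f_0$, $0$ and $\xi\otimes\eta$.
\end{enumerate}
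\end{lemma}

\begin{proof}
(i) Use the notation of Definition~\ref{def:pf} and put $\lambda:=\kappa\,\lambda_1\wedge\dots\wedge\lambda_{\ell-2a}$. Since $f(U)\ne0$, the space $U_0:=U\cap N$ has dimension $2a$ and is nondegenerate for $\omega$. Let $W$ be its orthogonal complement in $N$, so that $V=U\oplus W$. Without changing $\omega|_N$, we may assume that $\omega=\omega_0+\eta$, where $\omega_0\in\bigwedge^2U^*$ has rank $2a$ and $\eta\in\bigwedge^2W^*$ has rank $2b$. By \eqref{eq:dp},
\begin{equation}\label{eq:expand}
f=\sum_k\lambda\wedge\omega_0^{[a-k]}\wedge\eta^{[k]} .
\end{equation}
The odd components vanish, so $W=W(f,U)$ and $f_3=0$. Choose a basis $u_1,\dots,u_\ell$ of $U$ with dual basis $y_1,\dots,y_\ell$ such that $\omega_0=\sum_{i\le a}y_{2i-1}\wedge y_{2i}$ and $\lambda$ is a multiple of $y_{2a+1}\wedge\dots\wedge y_\ell$. For $a\ge1$, the form $\lambda\wedge\omega_0^{[a-1]}$ is, up to sign, the contraction of $f_0=\lambda\wedge\omega_0^{[a]}$ with $\sum_{i\le a}u_{2i-1}\wedge u_{2i}$. This proves (i), the case $a=0$ being clear.

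(ii) Choose a basis of $U$ in which $\xi=\sum_{i\le a}u_{2i-1}\wedge u_{2i}$. Define $\omega_0$ and $\lambda$ as above, with $\lambda\wedge\omega_0^{[a]}=f_0$. By \eqref{eq:expand}, one of the forms $\lambda\wedge(\omega_0\pm\eta)^{[a]}$ has the required components.
\end{proof}

Call a form \emph{locally Pfaffian} if each of its minors of size $3\times3$ is Pfaffian or zero. The next lemma shows that such a form is determined by its first three components.

\begin{lemma}\label{lem:determine}
Let $f$ and $g$ be locally Pfaffian $\ell$-forms on $V=U\oplus W$. If $f(U)\neq0$ and $f_k=g_k$ for $k=0,1,2$, then $f=g$.
\end{lemma}

\begin{proof}
Suppose $d:=f-g\ne0$, and let $k\ge3$ be least with $d_k\ne0$. There are subspaces $U'\subseteq U$ of dimension $\ell-k$ and $W'\subseteq W$ of dimension $k$ with $d(U'+W')\neq0$. Pass to the minors on $(U+W')/U'$. We may then assume that $\ell=k$, $m=2k$, and $d$ is a nonzero $k$-form pulled back from $V/U$.

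Choose a $3$-dimensional subspace $U_0\subseteq U$ and a decomposition $W=W_0\oplus W_1$ with $\dim W_1=3$. Put $Y:=U+W_0$. We have two nonzero $(k-3)$-forms on $Y/U_0$. One is the minor of $f$, which is nonzero on $U/U_0$. The other is the pullback of a volume form on $Y/U$. By Proposition~\ref{prop:minor}(iii), they are both nonzero on some subspace $L/U_0$. Thus
\[
f(L)\ne0,\qquad L\cap U=U_0,\qquad L+U=Y .
\]
Write $L=U_0\oplus K$ and put $H:=L+W_1$. Let $\bar f$, $\bar g$ and $\bar d=\bar f-\bar g$ be the minors on $H/K$, which have size $3\times3$. Since $K+W_1$ is a complement of $U$, we have $\bar d\ne0$. Since $U_0\subseteq U$, the form $\bar d$ vanishes whenever one of its arguments lies in $\bar L:=L/K$. Consequently $\bar f(\bar L)=\bar g(\bar L)\ne0$ and $W(\bar f,\bar L)=W(\bar g,\bar L)$, and the components at $\bar L$ satisfy $\bar f_3-\bar g_3=\bar d\neq0$. But $\bar f$ and $\bar g$ are Pfaffian, so $\bar f_3=\bar g_3=0$ by Lemma~\ref{lem:normal}(i). This is a contradiction.
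\end{proof}

\begin{lemma}\label{lem:dependent}
Let $\eta_1,\eta_2$ be $2$-forms on a space of dimension at least $3$. If their restrictions to each $3$-dimensional subspace are linearly dependent, then $\eta_1,\eta_2$ are linearly dependent.
\end{lemma}

\begin{proof}
For each vector $x$, the linear forms $\iota_x\eta_1$ and $\iota_x\eta_2$ are dependent. Otherwise they would be independent on some plane, and $\eta_1,\eta_2$ would be independent on the span of $x$ and that plane. Hence
\begin{equation}\label{eq:dep}
\eta_1(x,y)\ne0\ \text{ and }\ \eta_2(x,y)=0\quad\Longrightarrow\quad\iota_x\eta_2=\iota_y\eta_2=0 .
\end{equation}
We may assume that $\eta_1(x,y)\ne0$ for some $x,y$. After subtracting a multiple of $\eta_1$ from $\eta_2$, we have $\eta_2(x,y)=0$, so $\iota_x\eta_2=\iota_y\eta_2=0$. Given any $z$, choose $t\in\{0,1\}$ with $\eta_1(z+tx,y)\ne0$. Applying \eqref{eq:dep} to $z+tx$ and $y$ gives $\iota_z\eta_2=0$. Thus $\eta_2=0$.
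\end{proof}

\begin{theorem}\label{thm:local}
A nonzero form is Pfaffian if and only if it is locally Pfaffian.
\end{theorem}

\begin{proof}
One implication is Lemma~\ref{lem:closed}. For the other, let $f$ be locally Pfaffian, choose $U$ with $f(U)\ne0$, and put $W:=W(f,U)$. View $f_2$ as a bilinear form $\phi$ on $\bigwedge^2U^*\times\bigwedge^2W$. We claim that $\phi$ has rank at most $1$.

This is clear if $\ell\le2$ or $\ell'\le2$. Otherwise, let $A\subseteq U^*$ and $B\subseteq W$ be $3$-dimensional subspaces, and let $K\subseteq U$ be the annihilator of $A$. The minor of $f$ on $(U+B)/K$ has size $3\times3$ and is nonzero on $U/K$. Its component of index $1$ for the complement $B$ vanishes, and its component of index $2$ corresponds to the restriction of $\phi$ to $\bigwedge^2A\times\bigwedge^2B$. By Lemma~\ref{lem:normal}(i), this restriction has rank at most $1$.

Fix $A$ and apply Lemma~\ref{lem:dependent} to the $2$-forms $\phi(\zeta_1,\cdot)$ and $\phi(\zeta_2,\cdot)$ on $W$, for arbitrary $\zeta_1,\zeta_2\in\bigwedge^2A$. It follows that $\phi$ has rank at most $1$ on $\bigwedge^2A\times\bigwedge^2W$. Now apply the same lemma to the $2$-forms $\phi(\cdot,\zeta_1)$ and $\phi(\cdot,\zeta_2)$ on $U^*$, for arbitrary $\zeta_1,\zeta_2\in\bigwedge^2W$. This proves the claim.

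By Lemma~\ref{lem:normal}(ii), there is a Pfaffian form $g$ with $g_k=f_k$ for $k\le2$. It is locally Pfaffian by Lemma~\ref{lem:closed}, and so $f=g$ by Lemma~\ref{lem:determine}.
\end{proof}

\section{Low Weight Codewords of Grassmann Codes}

For integers $a,b\ge0$, put
\[
\pi(a,b):=\gb{a+b}{a}_{q^{-2}}=\prod_{i=1}^a\frac{1-q^{-2(b+i)}}{1-q^{-2i}} .
\]

\begin{lemma}\label{lem:pfweight}
A Pfaffian form of type $(a,b)$ has normalized weight $\pi(a,b)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:split}, we may remove the linear factors and the unused variables. So assume that $f=\omega^{[a]}$, with $\omega$ nondegenerate on a space of dimension $2(a+b)$. Then $\delta=4ab$, and $\wt(f)$ is the number of nondegenerate subspaces of dimension $2a$. By Witt's theorem this number is $|\Sp_{2a+2b}(\Fq)|/(|\Sp_{2a}(\Fq)|\,|\Sp_{2b}(\Fq)|)$. Now use $|\Sp_{2t}(\Fq)|=q^{2t^2+t}\prod_{i=1}^t(1-q^{-2i})$.
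\end{proof}

The next lemma follows from Nogin's computation of the spectrum of $C(3,6)$ in \cite{N2}. Formula \eqref{eq:exact} gives a short direct proof.

\begin{lemma}\label{lem:36}
If $f$ is a nonzero form of size $3\times3$ which is not Pfaffian, then $w(f)\ge\theta$. The form $x_1\wedge x_2\wedge x_3+x_4\wedge x_5\wedge x_6$ is not Pfaffian and attains equality.
\end{lemma}

\begin{proof}
We first find a hyperplane $H$ on which $f$ is Pfaffian of type $(1,1)$. Let $f=f_0+f_2+f_3$ be the components at some $U$ with $f(U)\ne0$. If $f_2\ne0$, take $H=U+B$, where $B\subset W(f,U)$ is a plane on which $f_2$ does not vanish. Since $\bigwedge^2B^*$ is one-dimensional, Lemma~\ref{lem:normal} shows that $H$ is as required. If $f_2=0$, then $f_3\ne0$, and in suitable coordinates $f$ is the form in the statement. In that case take $H=\ker(x_4-x_1)$.

Let $H=\ker\lambda$. We can write $f=\mu\wedge\omega+\lambda\wedge g$, where $\mu,\omega,g$ are forms in five coordinates on $H$ and $\omega$ is nondegenerate on the $4$-dimensional space $N:=H\cap\ker\mu$. One checks at once that $Z(f|_H)$ is the set of $\omega$-isotropic planes in $N$. If $g-t\omega$ vanished on $N$ for some scalar $t$, then $g=t\omega+\mu\wedge\nu$ for a linear form $\nu$. Then $f=(\mu+t\lambda)\wedge(\omega-\lambda\wedge\nu)$ would be Pfaffian. So this does not happen.

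Let $\epsilon$ be the number of $t\in\Fq$ for which $g-t\omega$ is degenerate on $N$. Its Pfaffian is a quadratic polynomial in $t$, so $\epsilon\le2$. The radicals of these $\epsilon$ forms are planes, and any two of them meet in $0$. Each line of $N$ lies in $q+1$ isotropic planes. The form $g$ vanishes on all of them if the line lies in one of the radicals, and on exactly one of them otherwise. Hence the number of isotropic planes on which $g$ does not vanish is
\[
\bigl((q+1)(q^2+1)-\epsilon(q+1)\bigr)\frac q{q+1}=q(q^2+1-\epsilon).
\]
By \eqref{eq:exact} and Lemma~\ref{lem:pfweight}, $w(f)=1+q^{-2}+q^{-3}+(1-\epsilon)q^{-5}\ge\theta$.

The form in the statement has $f_3\neq0$ at $\langle e_1,e_2,e_3\rangle$, so it is not Pfaffian. For it we have $\omega=x_2\wedge x_3+x_5\wedge x_6$ and $g=x_5\wedge x_6$, so that $\epsilon=2$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $f$ be a nonzero $\ell$-form on $V$. If $f$ is Pfaffian of type $(a,b)$, then $\wt(f)=q^\delta\pi(a,b)$. If $f$ is not Pfaffian, then $\ell,\ell'\ge3$ and
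\[
\wt(f)\ge q^\delta+q^{\delta-2}+q^{\delta-3}-q^{\delta-5}.
\]
Whenever $\ell,\ell'\ge3$, equality holds for some form that is not Pfaffian.
\end{theorem}

\begin{proof}
The first assertion is Lemma~\ref{lem:pfweight}. If $f$ is not Pfaffian, then by Theorem~\ref{thm:local} it has a nonzero minor $f'$ of size $3\times3$ that is not Pfaffian. Proposition~\ref{prop:minor}(i) and Lemma~\ref{lem:36} give $w(f)\ge w(f')\ge\theta$. For equality, multiply the form in Lemma~\ref{lem:36} by $x_7\wedge\dots\wedge x_{\ell+3}$, and use Lemmas~\ref{lem:split} and~\ref{lem:closed}.
\end{proof}

\begin{corollary}\label{cor:list}
Assume that $2\le\ell\le\ell'$. If $q\ge3$, the nonzero weights of $C(\ell,m)$ less than $\theta q^\delta$ are $q^\delta$ and the numbers
\[
q^\delta\pi(a,b),\qquad 1\le a\le\ell/2,\quad a\le b\le\ell'/2,
\]
which increase strictly in the lexicographic order of $(a,b)$. If $q=2$, the same holds with $a=1$ only. If $\ell\ge3$, the next weight is $\theta q^\delta$. In particular, the third minimum weight is $q^\delta+q^{\delta-2}+q^{\delta-4}$ whenever $\ell'\ge4$.
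\end{corollary}

\begin{proof}
Put $x:=q^{-2}$, and note that $\pi(a,b)=\pi(b,a)$. For $a\ge1$, the number $\pi(a,b)$ increases strictly with $b$, with limit $P_a:=\prod_{i\le a}(1-x^i)^{-1}$. Moreover,
\[
\frac{\pi(a+1,a+1)}{P_a}=\frac{\prod_{i=a+2}^{2a+2}(1-x^i)}{1-x^{a+1}}>1,
\]
because $\sum_{i\ge a+2}x^i<x^{a+1}$. This gives the ordering. Next,
\[
P_a^{-1}\ge(1-x)\Bigl(1-\sum_{i\ge2}x^i\Bigr)=1-x-x^2 .
\]
The inequality $(1-x-x^2)^{-1}<\theta$ is equivalent to $(2+x)/q<(1-x)(1-x-x^2)$. This holds for $q=3$, and hence for all $q\ge3$ by monotonicity. For $q=2$ we have $\pi(1,b)<4/3<\theta=43/32<357/256=\pi(2,2)$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Low Weight Codewords of Schubert Codes}\label{sec:schubert}

Divide $\alpha$ into maximal blocks of consecutive integers, ending at the positions $p_1<\dots<p_s=\ell$. Put $p_0=\alpha_0=0$. Replacing $V$ by $A_\ell$, we may assume that $\alpha_\ell=m$. For $1\le i\le s$, let
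\[
V_i:=\langle e_j:\alpha_{p_{i-1}}<j\le\alpha_{p_i}\rangle,\qquad\ell_i:=p_i-p_{i-1},\qquad\ell_i':=\dim V_i-\ell_i,
\]
and let $F_i:=V_1\oplus\dots\oplus V_i=A_{p_i}$. Then
\[
\Omega_\alpha=\{L:\dim(L\cap F_i)\ge p_i\text{ for all }i\},\qquad
\delta(\alpha)=\sum_i\ell_i(\ell_1'+\dots+\ell_i').
\]
We have $\ell_i'\ge1$ for $i\ge2$. If $\ell_1'=0$, every member of $\Omega_\alpha$ contains $F_1$. Passing to $V/F_1$ then removes the first block and changes neither the code nor $\delta(\alpha)$. So, leaving aside the case where $\Omega_\alpha$ is a point, \emph{we assume that $\ell_i'\ge1$ for all $i$}.

Call $\beta$ \emph{balanced} if exactly $\ell_i$ of the vectors $e_{\beta_1},\dots,e_{\beta_\ell}$ lie in $V_i$, for every $i$. The $X_\beta$ with $\beta$ balanced span the subcode $T:=\bigotimes_i\bigwedge^{\ell_i}V_i^*$ of $\Ca$. A \emph{product codeword} is one given by $g_1\wedge\dots\wedge g_s$ with $0\ne g_i\in\bigwedge^{\ell_i}V_i^*$. For $a,b\ge1$, put
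\[
\rho(a,b):=1+\frac{(1-q^{-a})(1-q^{-b})}{q-1}.
\]
The number of $(a+1)\times(b+1)$ matrices of rank at most $1$ is
\[
1+\frac{(q^{a+1}-1)(q^{b+1}-1)}{q-1}=q^{a+b+1}\rho(a,b).
\]

\begin{lemma}\label{lem:outside}
If $s\ge2$, the least normalized weight of a codeword of $\Ca$ outside $T$ is $\min_{1\le i<s}\rho(\ell_i,\ell_{i+1}')$.
\end{lemma}

\begin{proof}
Suppose $X_\beta$ occurs in $f$. Apply \eqref{eq:split} for $j=1,\dots,m$ in turn, each time keeping the summand in which $X_\beta$ occurs. This gives $\wt_\alpha(f)\ge\wt_\alpha(X_\beta)$.

Suppose next that $\beta'$ is obtained from $\beta$ by raising an entry $j$ to $j+1$. The substitution $x_j\mapsto x_j+x_{j+1}$ preserves $\Omega_\alpha$ and sends $X_\beta$ to $X_\beta+X_{\beta'}$. By the previous paragraph, $\wt_\alpha(X_\beta)\ge\wt_\alpha(X_{\beta'})$. Iterating, we get this inequality whenever $\beta\le\beta'$.

A codeword outside $T$ involves some $X_\beta$ with $\beta\le\alpha$ not balanced. Then $\beta_{p_i+1}\le\alpha_{p_i}$ for some $i<s$. It follows that $\beta\le\beta^{(i)}\le\alpha$, where
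\[
\beta^{(i)}_j:=\begin{cases}\alpha_j-1&\text{if }p_{i-1}<j\le p_i,\\ \alpha_{p_i}&\text{if }j=p_i+1,\\ \alpha_j&\text{otherwise.}\end{cases}
\]
As $\beta^{(i)}$ is not balanced, it remains to show that $w_\alpha(X_{\beta^{(i)}})=\rho(\ell_i,\ell_{i+1}')$.

Let $U$ be spanned by the basis vectors indexed by $\beta^{(i)}$, and $W$ by the others. Put $U_j:=U\cap V_j$ and $W_j:=W\cap V_j$. Then $\dim U_j=\ell_j$, except that $\dim U_i=\ell_i+1$ and $\dim U_{i+1}=\ell_{i+1}-1$. The subspaces on which $X_{\beta^{(i)}}$ is nonzero are the graphs of the linear maps $\varphi:U\to W$. Such a graph lies in $\Omega_\alpha$ if and only if the induced map $U\cap F_j\to W/(W\cap F_j)$ is zero for $j\ne i$ and has rank at most $1$ for $j=i$. Thus the blocks $U_j\to W_k$ of $\varphi$ with $k\le j$ are arbitrary, the block $U_i\to W_{i+1}$ has rank at most $1$, and all other blocks vanish. The arbitrary blocks have
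\[
\sum_j\dim U_j\cdot\dim(W\cap F_j)=\delta(\alpha)-\ell_i-\ell_{i+1}'-1
\]
entries in all, and the special block has size $(\ell_i+1)\times(\ell_{i+1}'+1)$. This gives the required weight.
\end{proof}

\begin{lemma}\label{lem:inside}
We have $w_\alpha(g_1\wedge\dots\wedge g_s)=\prod_iw(g_i)$ for every product codeword. If $s\ge2$, the least normalized weight of the other nonzero codewords in $T$ is $1+q^{-1}$.
\end{lemma}

\begin{proof}
Let $f\in T$ and $L\in\Omega_\alpha$. If $\dim(L\cap F_i)>p_i$ for some $i$, then $X_\beta(L)=0$ for all balanced $\beta$, so $f(L)=0$. Otherwise, let $L_i\in G_{\ell_i}(V_i)$ be the projection of $L\cap F_i$. Using a basis of $L$ adapted to the subspaces $L\cap F_i$, we see that $f(L)$ is the value of the tensor $f$ at $(L_1,\dots,L_s)$. Given $L\cap F_{i-1}$ and $L_i$, the possibilities for $L\cap F_i$ correspond to the linear maps $L_i\to F_{i-1}/(L\cap F_{i-1})$. So each tuple $(L_1,\dots,L_s)$ arises from exactly $q^{\delta(\alpha)-\sum\ell_i\ell_i'}$ subspaces $L$. Therefore $w_\alpha(f)$ is the weight of $f$ in the tensor product of the codes $C(\ell_i,\ell_i+\ell_i')$, divided by $\prod_iq^{\ell_i\ell_i'}$. The first assertion follows.

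Suppose $f\ne0$ is not a pure tensor. For some $i$, contracting the $i$th factor of $f$ with all linear functionals gives a subcode $E$ of dimension at least $2$ in the tensor product of the other codes. That product has minimum distance $d:=\prod_{j\ne i}q^{\ell_j\ell_j'}$. The support of a $2$-dimensional code has size $(q^2-q)^{-1}$ times the sum of the weights of its words. So the support of $E$ has at least $(1+q^{-1})d$ elements. At each of them $f$ induces a nonzero form on $V_i$, which has weight at least $q^{\ell_i\ell_i'}$. Hence $w_\alpha(f)\ge1+q^{-1}$.

Equality holds for $(g_1\wedge g_2+g_1'\wedge g_2')\wedge g_3\wedge\dots\wedge g_s$, where all $g_i$ are decomposable and, for $i=1,2$, the forms $g_i,g_i'$ span a plane all of whose nonzero members are decomposable. Such planes exist because $\ell_i,\ell_i'\ge1$.
\end{proof}

Together, the two lemmas prove the following theorem.

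\begin{theorem}\label{thm:schubert}
Assume that $s\ge2$, and put
\[
\sigma_\alpha:=\min\{1+q^{-1},\ \rho(\ell_1,\ell_2'),\dots,\rho(\ell_{s-1},\ell_s')\}\ \ge\ 1+q^{-1}-q^{-2}.
\]
The product codeword $g_1\wedge\dots\wedge g_s$ of $\Ca$ has weight $q^{\delta(\alpha)}\prod_iw(g_i)$. The least weight of a nonzero codeword that is not a product codeword is $\sigma_\alpha q^{\delta(\alpha)}$.
\end{theorem}

\begin{corollary}\label{cor:schubert}
Let $s\ge1$.
\begin{enumerate}
\item[(i)] The minimum distance of $\Ca$ is $q^{\delta(\alpha)}$, and it is attained exactly by the products of decomposable forms $g_i$.
\item[(ii)] If $\ell_i,\ell_i'\ge2$ for some $i$, the second minimum weight is $q^{\delta(\alpha)}+q^{\delta(\alpha)-2}$. Otherwise it is $\sigma_\alpha q^{\delta(\alpha)}$ when $s\ge2$, while for $s=1$ there is only one nonzero weight.
\item[(iii)] Let $q\ge3$. The nonzero codewords of weight less than $\theta q^{\delta(\alpha)}$ are exactly the product codewords in which one factor is Pfaffian and the others are decomposable. If that factor has type $(a,b)$, the weight is $q^{\delta(\alpha)}\pi(a,b)$.
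\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, a nonzero form $g_i$ that is not decomposable has $w(g_i)\ge1+q^{-2}$. Such forms exist exactly when $\ell_i,\ell_i'\ge2$, and then this value is attained. Since $1+q^{-2}\le1+q^{-1}-q^{-2}$, parts (i) and (ii) follow from Theorem~\ref{thm:schubert}. For (iii), note that $\theta<1+q^{-1}-q^{-2}$ when $q\ge3$, and that $(1+q^{-2})^2>\theta$. So a nonzero codeword of normalized weight less than $\theta$ is a product with at most one factor that is not decomposable. Apply Theorem~\ref{thm:main} and Corollary~\ref{cor:list} to that factor.
\end{proof}

\begin{remark}
A product of decomposable forms $g_i$ is decomposable, and its kernel meets $F_i$ in dimension $\alpha_{p_i}-p_i$. It is therefore Schubert decomposable in the sense of \cite{GS}. So part (i) recovers the theorem of Xiang \cite{X} and the solution of \cite[Conj.~5.6]{GS} in \cite{KS}.
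\end{remark}

\section{Enumeration}

We first count the codewords classified above. The number of alternating $t\times t$ matrices of rank $2a$ over $\Fq$ is well known to be
\[
R_t(a):=\gb{t}{2a}_q\,q^{a(a-1)}\prod_{i=1}^a(q^{2i-1}-1),
\]
which is zero if $2a>t$.

\begin{theorem}\label{thm:count}
For $a,b\ge1$, the number of Pfaffian forms of type $(a,b)$ and size $\ell\times\ell'$ is
\[
M_{a,b}(\ell,\ell'):=\gb{\ell+\ell'}{\ell}_q\frac{R_\ell(a)\,R_{\ell'}(b)}{\pi(a,b)} .
\]
If $\pi(a,b)<\theta$, the number of codewords of $C(\ell,m)$ of weight $q^\delta\pi(a,b)$ is the sum of $M_{a',b'}(\ell,\ell')$ over $(a',b')$ in the set $\{(a,b),(b,a)\}$. For $q\ge3$, the number of codewords of $\Ca$ of weight $q^{\delta(\alpha)}\pi(a,b)$ is the corresponding sum of
\[
\sum_{i=1}^sM_{a',b'}(\ell_i,\ell_i')\prod_{j\ne i}\gb{\ell_j+\ell_j'}{\ell_j}_q .
\]
For every $q$, the number of minimum weight codewords of $\Ca$ is
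\[
(q-1)\prod_{j=1}^s\gb{\ell_j+\ell_j'}{\ell_j}_q .
\]
\end{theorem}

\begin{proof}
Count the pairs $(f,U)$ with $f$ Pfaffian of type $(a,b)$ and $f(U)\ne0$. Each $f$ occurs in $q^\delta\pi(a,b)$ pairs. For fixed $U$, Lemmas~\ref{lem:normal}, \ref{lem:closed} and \ref{lem:determine} show that these $f$ correspond bijectively to the triples $(W,f_0,\xi\otimes\eta)$. Here $W$ is a complement of $U$, the form $f_0$ is nonzero, and $\xi,\eta$ have ranks $2a,2b$. The numbers of choices are $q^\delta$, $q-1$ and $R_\ell(a)R_{\ell'}(b)/(q-1)$. This proves the first formula. The others follow from Corollaries~\ref{cor:list} and~\ref{cor:schubert}, since a nonzero pure tensor determines its factors up to scalars.
\end{proof}

\begin{remark}
The count of minimum weight codewords in \cite[Thm.~7.5]{GS} (we refer to the arXiv text) has an extra factor $q^{\mathsf P}$, which should be omitted. For instance, $C_{(2,4)}(2,4)$ has $\dim T=4$, so by Lemma~\ref{lem:outside} it has fewer than $q^4$ minimum weight codewords. That formula gives $(q-1)q(q+1)^2>q^4$. The discrepancy arises in \cite[Lem.~7.1]{GS}: the codeword determines the image in $F_i/F_{i-1}$ of the intersection of the kernel with $F_i$, but not the intersection itself.
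\end{remark}

We now turn to the rest of the weight distribution of $C(\ell,m)$. The following lemma says that few forms can vanish on a large set.

\begin{lemma}\label{lem:large}
Let $1\le\ell<m$ and $k\ge1$. If $D$ is a space of $\ell$-forms on $V$ with $\dim D>km^{k-1}$, then $D$ has at most $q^{\delta-k+5}$ common zeros in $G_\ell(V)$.
\end{lemma}

\begin{proof}
Fix $j$ and write each $f\in D$ as $h+x_j\wedge g$, as in Lemma~\ref{lem:split}. Let
\[
D^{(j)}:=\{h:f\in D\}\oplus\{f\in D:h=0\},
\]
a space of the same dimension as $D$. We claim that it has at least as many common zeros. The two spaces have the same zeros inside $H=\ker x_j$. Consider the subspaces $M+\langle e_j+v\rangle$ with $M\in G_{\ell-1}(H)$ fixed. If $D$ has a zero among them, its zeros form a coset of the subspace $\{v:h(v,M)=0\text{ for all }f\in D\}$, and $g(M)=0$ whenever $x_j\wedge g\in D$. That subspace then consists of zeros of $D^{(j)}$. This proves the claim.

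The projections $f\mapsto h$ for different $j$ commute. After applying the operation for $j=1,\dots,m$, we obtain a space stable under all of them. So we may assume that $D$ is spanned by the $X_\beta$ with $\beta$ in some family $S$. For $j<j'$, substitute $x_j+x_{j'}$ for $x_j$ and apply the operation at $j$. The result is again spanned by monomials. Its family is obtained by replacing $j$ with $j'$ in each member of $S$ that contains $j$ but not $j'$, unless the new tuple already belongs to $S$. Every actual replacement increases the total sum of the entries. After finitely many steps, we may therefore assume that $S$ is closed upwards.

Encode $\beta$ by the Young diagram $\mu$ with rows $\mu_i=\ell'+i-\beta_i$. Then $S$ is closed under taking subdiagrams, and $|C_\beta|=q^{\delta-|\mu|}$. Let $\Delta$ be the staircase of boxes $(i,j)$ with $i+j\le k+1$. A diagram that does not contain $\Delta$ omits one of the $k$ boxes $(i,j)$ with $i+j=k+1$. It is then determined by the lengths of its first $i-1$ rows and first $j-1$ columns. So at most $km^{k-1}$ of our diagrams fail to contain $\Delta$. Hence some member of $S$ contains $\Delta$, and $S$ contains every subdiagram of $\Delta$.

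Since $X_\beta$ has no zero on $C_\beta$, the common zeros of $D$ lie in cells whose diagrams contain a box $(i,j)$ with $i+j=k+2$. Such a diagram consists of an $i\times j$ rectangle, a diagram to its right and a diagram below it. The sum of $q^{-|\mu|}$ over all diagrams is $\gamma/(1-q^{-1})\le4$. Also $ij\ge k+\min\{i,j\}$. The number of common zeros is therefore at most
\[
16\,q^\delta\sum_{i+j=k+2}q^{-ij}\le64\,q^{\delta-k-1}\le q^{\delta-k+5}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:global}
For $r\ge2$, let $N_r(\ell,m)$ be the number of codewords of $C(\ell,m)$ of weight at most $(1-q^{-r})\gamma q^\delta$. There is a constant $C_r$, independent of $q$, $\ell$ and $m$, such that
\[
\log_qN_r(\ell,m)\le C_r\,m^{r+7}.
\]
If $r-1\le\ell\le\ell'$, then also $\log_qN_r(\ell,m)\ge\binom{\ell'+r-1}{r-1}\ge(m/2)^{r-1}/(r-1)!$.
\end{theorem}

\begin{proof}
For the lower bound, consider the forms $x_1\wedge\dots\wedge x_{\ell-r+1}\wedge h$, where $h$ is any $(r-1)$-form in the other $\ell'+r-1$ variables. By Lemma~\ref{lem:split} and Proposition~\ref{prop:minor}(ii), their normalized weights are at most $\gamma_{r-1}\le(1-q^{-r})\gamma$.

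For the upper bound, put $k:=r+7$ and $t:=km^{k-1}+1$. Choose $m_0=m_0(r)$ so that $2^{m/2-r-2}>2t$ for all $m\ge m_0$. Let $\nu(m):=\max_\ell\log_qN_r(\ell,m)$. By duality, we need only consider $\ell\le\ell'$. If $m<m_0$ or $\ell\le r+2$, the dimension of the code is at most $2^{m_0}+m^{r+2}$. We will show that in the remaining cases
\begin{equation}\label{eq:rec}
\log_qN_r(\ell,m)\le\nu(m-1)+m+km^{k-1}.
\end{equation}
The theorem then follows by induction on $m$.

So let $m\ge m_0$ and $r+3\le\ell\le\ell'$, and suppose $w(f)\le(1-q^{-r})\gamma$. By Proposition~\ref{prop:minor}, there is a hyperplane $H$ such that $h:=f|_H$ satisfies
\[
0\le w(f)-w(h)\le2q^{-\ell'}.
\]
There are at most $q^m$ choices for $H$ and at most $q^{\nu(m-1)}$ choices for $h$. Fix them, together with coordinates in which $H=\ker x_m$. Then $f$ is determined by the form $g$ of Lemma~\ref{lem:split}. Put $Z:=Z(h)$ and $\delta':=(\ell-1)\ell'$. By \eqref{eq:exact}, $g$ is nonzero on at most $2q^{\delta'-\ell'}$ elements of $Z$.

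We claim that $|Z|\ge q^{\delta'-r-1}$. Count the pairs $M\subset L\subseteq H$ with $\dim M=\ell-1$ and $h(L)\ne0$. Each $M\notin Z$ occurs in $q^{\ell'-1}$ pairs, and so
\[
|G_{\ell-1}(H)|-|Z|=\frac{q^\ell-1}{q-1}\cdot\frac{\wt(h)}{q^{\ell'-1}}\le\frac{(1-q^{-r})\gamma\,q^{\delta'}}{1-q^{-1}} .
\]
On the other hand,
\[
|G_{\ell-1}(H)|=\frac{\gamma\,q^{\delta'}}{1-q^{-1}}\prod_{i\ge\ell}(1-q^{-i})\prod_{i=1}^{\ell-1}(1-q^{-\ell'-i})\ge\frac{(1-4q^{-\ell})\gamma\,q^{\delta'}}{1-q^{-1}} .
\]
Since $q^{-r}-4q^{-\ell}\ge q^{-r-1}$, the claim follows.

If $t$ of the possible forms $g$ were linearly independent, they would have at least
\[
q^{\delta'}\bigl(q^{-r-1}-2tq^{-\ell'}\bigr)>q^{\delta'-r-2}=q^{\delta'-k+5}
\]
common zeros in $G_{\ell-1}(H)$, by the choice of $m_0$. This contradicts Lemma~\ref{lem:large}. So the possible $g$ span a space of dimension at most $km^{k-1}$, which proves \eqref{eq:rec}.
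\end{proof}

\end{document}
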